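\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\A{\mathcal A}\def\C{\mathcal C}\def\G{\mathcal G}
\def\vv{\varepsilon}\def\Var{{\rm Var}}\def\slk{{\rm sl}}

\title{\bf Fluctuations of Planar Random Matchings with Concave Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The order of fluctuations is determined for the optimal matching of two independent uniform samples of size $n$ in the unit square, with cost $|x-y|^p$ for $0<p<1$. The variance of the optimal cost has exact order $n$, and the central limit theorem fails along every subsequence. Both facts are derived from a two-sided estimate on the number of long edges. This estimate also gives the sharp tail of the edge length in invariant $p$-minimal matchings of planar Poisson processes with finite mean cost.
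\end{abstract}

\section{Introduction}

This paper decides whether the cost of the planar bipartite matching problem with a concave power cost is asymptotically normal, and finds the order of its variance.

\subsection{Problem left by earlier work}

Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent uniform points in $[0,1]^2$, and let
$$M_n:=\min_{\sigma}\sum_{i=1}^n|X_i-Y_{\sigma(i)}|^p,$$
where $\sigma$ runs over permutations. The leading order of $M_n$ is well understood. For $p\ge1$ it carries the logarithmic correction of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, see \cite{AST,AGGT} for exact asymptotics. For $0<p<1$ there is no correction, and $n^{p/2-1}M_n$ converges to a positive constant by Barthe and Bordenave \cite{BB}. See also \cite{GT} for concave costs on the line.

Much less is known about fluctuations. Bounded differences give $\Var(M_n)\le Cn$, see \cite{BB,DMT} for concentration estimates. The Gaussian limits at scale $\sqrt n$ in \cite{DL} degenerate when the two samples have the same law. The limit theorems in \cite{HKSM} rest on a Donsker property, which fails here because $\E M_n/\sqrt n\to\infty$. The limiting distribution of empirical transport costs in dimensions at least two is raised as an open problem in \cite{HMS}.

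The range $0<p<1$ looks like the most favourable one for a central limit theorem in the plane. There $M_n$ is a sum of $n$ terms of typical size $n^{-p/2}$. If these were weakly dependent, as for the functionals in \cite{PY}, then $M_n$ would be asymptotically normal with variance of order $n^{1-p}$. We prove that both predictions are false.

A related problem concerns the edge length $X$ in the $p$-minimal matchings of two Poisson processes studied by Holroyd, Janson and W\"astlund. For $p<1$ they find the tail exponent $1/2$ on the line \cite[Theorem 4]{HJW}, and prove existence in the plane \cite[Theorem 7]{HJW}. Every invariant planar matching has $\E X=\infty$ by \cite{HPPS}, but this gives no lower bound on $\P(X>\tau)$ for a prescribed $\tau$.

\subsection{Idea of the proof}

By duality, $M_n$ is a maximum over $p$-H\"older functions. We will see that it has non-Gaussian fluctuations of order $\sqrt n$ once the optimal matching contains about $\sqrt n$ edges of macroscopic length. The difficulty is to prove that these edges exist. The two samples differ by about $\sqrt n$ points in each half of the square, but this excess might be carried across by chains of short edges. In the plane, each of the $\log n$ dyadic ranges of lengths could carry an amount of the same order.

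We work with a reference problem in which the H\"older functions are also bounded by $h$. A quantity $\theta(h)\le C$ measures the effect of this restriction, normalized at the length scale $h^{1/p}$. We also consider the cost $K$ of raising a function along a path, which limits the flow of short edges across the path. Two implications are proved.
\begin{enumerate}
\item[(i)] If the cost is at most $K$ at some scale, then $\theta\ge c/K$ at one of the next $CK^2$ dyadic scales.
\item[(ii)] If $\theta\ge\vv$ at some scale, then the cost is at most $\vv^{\delta-1}$ at a nearby scale, for a fixed $\delta>0$.
\end{enumerate}
The gain $\delta$ allows us to alternate (i) and (ii) through all scales with the same constants.

Implication (i) uses the lower bound of \cite{AKT}. The comparison of a boundary cost with a bulk fluctuation of the same order is in the spirit of the Imry--Ma argument, as developed by Aizenman and Wehr \cite{AW}. The gluing of paths into circuits is a familiar device from planar percolation.

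\subsection{Plan of the paper}

Section 2 sets up the reference problem, states the main result (Theorem \ref{T}), and deduces it from two propositions behind (i) and (ii). It ends with an extension to invariant matchings (Theorem \ref{TE}). The two propositions are proved in Sections 3 and 4.

\section{Framework and main result}

Fix $p\in(0,1)$. Constants $c,C>0$ depend only on $p$ and may change from line to line. The domain $\Omega$ is a square $[0,L]^2$ or a flat torus of side $L$, with distance $|x-y|$ and open balls $B(x,r)$.

\subsection{Matchings and admissible functions}

A \emph{configuration} is a finite sum $\xi$ of masses $+\delta_x$ (red points) and $-\delta_y$ (blue points), and $|\xi|$ is its variation measure. It is \emph{neutral} if $\xi(\Omega)=0$. It is \emph{Poisson} if the two colours are independent Poisson processes of intensity $1$.

A \emph{matching} $\pi$ is a set of disjoint edges $e=(x,y)$ with $x$ red and $y$ blue. We write $|e|=|x-y|$, and $N_\pi(\tau)$ for the number of edges with $|e|>\tau$.

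A function $g$ is \emph{admissible} if $|g(x)-g(y)|\le|x-y|^p$ for all $x,y$. Admissible functions are stable under maxima, minima and convex combinations, and extend from any subset to the whole space. The \emph{slack} of a function $g$ on $e=(x,y)$ is
$$\slk_e(g):=|e|^p-g(x)+g(y),$$
which is nonnegative for admissible $g$. If $\nu$ is the configuration of points left unmatched by $\pi$, then
\begin{equation}\label{ID}
\xi(g)=\sum_{e\in\pi}\big(|e|^p-\slk_e(g)\big)+\nu(g).
\end{equation}
For a finite family $(g_i)$, choosing an index extremal at $y$, respectively at $x$, gives
\begin{equation}\label{MM}
\slk_e(\max_i g_i)\le\max_i\slk_e(g_i),\qquad \slk_e(\min_i g_i)\le\max_i\slk_e(g_i).
\end{equation}

We use two standard facts on a function $\Phi$ of a Poisson configuration in a set of area $V$. The first is the Poincar\'e inequality \cite[Theorem 18.7]{LP}
\begin{equation}\label{PI}
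\Var(\Phi)\le\sum_{\pm}\int\E\big[(\Phi(\xi\pm\delta_x)-\Phi(\xi))^2\big]\,dx.
\end{equation}
The second follows from \cite[Proposition 3.1]{Wu}: if adding a point changes $\Phi$ by at most $a$, then
\begin{equation}\label{CO}
\P\big(|\Phi-\E\Phi|\ge Ca(\sqrt{Vz}+z)\big)\le2e^{-z},\qquad z>0.
\end{equation}

\subsection{Reference problem with bounded functions}

For $h>0$, let $\A_h$ be the set of admissible functions with $|g|\le h$. Kantorovich duality for the metric $|x-y|^p\wedge2h$, with an extra point at distance $h$ from all others, gives
\begin{equation}\label{FH}
F_h(\xi):=\max_{g\in\A_h}\xi(g)=\min_\pi\Big\{\sum_{e\in\pi}|e|^p+h|\nu|(\Omega)\Big\}.
\end{equation}
Let $\pi_h$ be a minimizer and $\nu_h$ its unmatched part. For a Poisson configuration $\pi_h$ is a.s.\ unique, since distinct matchings a.s.\ have distinct costs. By \eqref{ID},
\begin{equation}\label{SL}
\sum_{e\in\pi_h}\slk_e(g)\le F_h(\xi)-\xi(g),\qquad g\in\A_h.
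\end{equation}
In particular a maximizer $f$ has zero slack on $\pi_h$. So $|e|^p\le2h$ on $\pi_h$, and for any function $u$,
\begin{equation}\label{XU}
\xi(u)=\nu_h(u)-\sum_{e\in\pi_h}\slk_e(f+u).
\end{equation}
Let $h\le h'$. Test $F_{h'}$ with $\pi_h$, and test $F_h$ with $\pi_{h'}$ after deleting its edges with $|e|^p>4h$. This gives
\begin{equation}\label{CP}
(h'-h)|\nu_{h'}|(\Omega)+2hN_{\pi_{h'}}\big((4h)^{1/p}\big)\le F_{h'}-F_h\le(h'-h)|\nu_h|(\Omega).
\end{equation}
For a neutral configuration in $[0,L]^2$, an optimal perfect matching is a minimizer in \eqref{FH} for $h=L^p$.

\begin{lem}\label{L1}
Let $\xi$ be Poisson, $h\le h'\le L^p$ and $s=h^{1/p}$. Then
\begin{equation}\label{UP}
\E|\nu_h|(\Omega)\le CL^2/s,\qquad \E(F_{h'}-F_h)\le CL^2h/s.
\end{equation}
On the torus, every square $Q$ of side $T\ge s$ satisfies $\E[|\nu_h|(Q)^2]^{1/2}\le CT^2/s$.
\end{lem}
\begin{proof}
Compare the optimal matchings of $\xi$ and $\xi\pm\delta_x$. A component of their symmetric difference which avoids $x$ could be switched in both matchings without changing the sum of the costs, contrary to uniqueness. So they differ along one alternating path from $x$, and $\nu_h$ changes by a single mass $\pm\delta_{z^\pm(x)}$. By colour symmetry $\E\nu_h(A)=0$, so \eqref{PI} gives
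$$\E[\nu_h(A)^2]\le m(A):=\sum_\pm\int_\Omega\P(z^\pm(x)\in A)\,dx.$$
Here $m(\Omega)=2L^2$, and on the torus $m$ is twice the area by translation invariance.

If $A$ has diameter at most $s$, its unmatched points all have one colour, so $|\nu_h|(A)=|\nu_h(A)|$. Partition $\Omega$ into at most $CL^2/s^2$ such sets. The Cauchy--Schwarz inequality gives the first estimate, and a partition of $Q$ gives the last one. The second follows by summing the upper bound in \eqref{CP} over the heights $2^kh<h'$, since $1/p>1$.
\end{proof}

The limit $\mathcal E(h):=\lim_{L\to\infty}L^{-2}\E F_h$ exists, and is the same for squares and tori. Indeed, the edges of $\pi_h$ have length at most $(2h)^{1/p}$. So cutting $\Omega$ into squares of side $l$ changes $L^{-2}\E F_h$ by $O(1/l+l/L)$, for fixed $h$. We define
$$D(h):=\lim_{h'\to\infty}\mathcal E(h')-\mathcal E(h),\qquad \theta(h):=h^{\frac1p-1}D(h).$$
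By \eqref{UP}, there is a constant $C_0$ such that $\theta\le C_0$.

\subsection{Main result}

Let $N_n(\tau)$ be the number of edges longer than $\tau$ in the matching which attains $M_n$.

\begin{thm}\label{T}
For every $p\in(0,1)$ there exist constants $c,c_0,C>0$ such that the following hold.
\begin{enumerate}
\item[$(1)$] For $n^{-1/2}\le\tau\le c_0$,
$$c\,\frac{\sqrt n}{\tau}\le\E N_n(\tau)\le C\,\frac{\sqrt n}{\tau}.$$
\item[$(2)$] For all $n\ge1$, we have $cn\le\Var(M_n)\le Cn$.
\item[$(3)$] For any $a_n\in\R$ and $b_n>0$, no subsequence of $(M_n-a_n)/b_n$ converges in law to a nondegenerate normal distribution.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.}
(1) Integrating the first assertion in $\tau$ shows that the optimal matching has expected Euclidean length of order $\sqrt n\log n$. The shortest matching has length of order $\sqrt{n\log n}$ by \cite{AKT}.

(2) The proof shows that $(M_n-\E M_n)/\sqrt n$ is tight, and that all its limit laws are nondegenerate and non-Gaussian. We do not prove that the limit law is unique, or that $\Var(M_n)/n$ converges.

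\subsection{Proof of Theorem \ref{T}}

We first define the cost of raising a function along a path.

\begin{defn}
A \emph{type} is a quadruple $\mathbf t=(\eta,H,r,\ell)$ with $0<\eta\le H$, $0<\ell\le r$, $r\ge1$ and $2\eta\le r^p$. Let $x,y\in\R^2$ with $|x-y|=\ell$, and let $f\in\A_\eta$ be defined on $\R^2$. A \emph{ridge over $f$ from $x$ to $y$} is a function $u:\R^2\to[0,H]$ such that $u=0$ outside $B(x,r)$, the sum $f+u$ is admissible, and $u\ge6\eta$ along some continuous path from $x$ to $y$. Put
$$\Gamma_{x,y}(\xi):=\sup_{f\in\A_\eta}\ \inf_u\ [-\xi(u)]^+,$$
where $u$ runs over these ridges and $\inf\emptyset=\infty$. For Poisson $\xi$ the mean $\E\Gamma:=\E\Gamma_{x,y}$ depends only on $\mathbf t$. The \emph{cost} of $\mathbf t$ is
$$K(\mathbf t):=\frac r\ell\Big(1+\frac{\E\Gamma}{\eta r}+\frac{Hr}{\eta^2}D(\eta/2)\Big).$$
\end{defn}

All our ridges come from the following observation.

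\begin{lem}\label{GL}
Let $A$ be an open subset of the plane or torus, let $f\in\A_\eta$, and let $g$ be admissible with $g\le-\eta$ on $\partial A$. Put $u=(g-f)^+1_A$. Then $f+u$ and $g-u$ are admissible.
\end{lem}
\begin{proof}
On $A$ these functions are $f\vee g$ and $f\wedge g$. So it suffices to consider $x\in A$ with $g(x)>f(x)$, and $y\notin A$. Take $z\in\partial A$ on a shortest segment from $x$ to $y$. As $g(z)\le-\eta\le f$,
\begin{align*}
f(x)-f(y)&\le g(x)-f(y)\le g(x)-g(z),\\
g(y)-g(x)&\le g(y)-f(x)\le g(y)-g(z).
\end{align*}
The outer terms are at most $|x-y|^p$ in absolute value.
\end{proof}

For instance, $g=8-|\cdot-x|^p$ and $A=B(x,9^{1/p})$ show that $\mathbf t_0:=(1,9,9^{1/p},1)$ has finite cost.

\begin{prp}\label{P1}
Let $(\eta,H,r,\ell)$ be a type, $j\ge1$ an integer, $R=2^jr$ and $\kappa=\eta/(10r)$. Let $\Omega=[0,L]^2$ with $L\ge30R$. Denote by $\G$ the class of functions $G$ on $\Omega$ with $|G|\le30\kappa R$ and
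\begin{equation}\label{GG}
|G(x)-G(y)|\le|x-y|^p+10\kappa\,(|x-y|\wedge R)\,1_{\{|x-y|>r\}}.
\end{equation}
Then for Poisson $\xi$,
$$\E\sup_{G\in\G}\xi(G)\ge\E F_\eta+\kappa L^2\bigg\{c\sqrt j-\frac{Cr}\ell\Big(1+\frac{\E\Gamma}{\eta r}+\frac{Hr}{\eta L^2}\E|\nu_\eta|(\Omega)\Big)\bigg\}.$$
\end{prp}

\begin{prp}\label{P2}
There exist constants $\delta,\vv_0,b>0$ with the following property. If $0<\vv\le\vv_0$, $\theta(h_0)\ge\vv$ and $s_0:=h_0^{1/p}\ge1/\vv$, then some type $\mathbf t=(\eta,H,r,\ell)$ satisfies
$$K(\mathbf t)\le\vv^{\delta-1},\qquad \vv s_0\le r\le\vv^{-b}s_0,\qquad r^p\vee H\le\vv^{-b}\eta.$$
\end{prp}

Granting these propositions, we prove Theorem \ref{T} in five steps.

{\bf (a)} We claim that a type of cost at most $K$ satisfies
\begin{equation}\label{SU}
\sum_{k=0}^{j-1}\theta\big((2^kr)^p/4\big)\ge c\sqrt j-CK,\qquad j\ge1.
\end{equation}
Fix $h'\ge(30\kappa R)\vee R^p$. Summing \eqref{GG} over the edges of $\pi_{h'}$ gives
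$$\sup_{G\in\G}\xi(G)\le F_{h'}+20\kappa\sum_{k=0}^{j-1}2^kr\,N_{\pi_{h'}}(2^kr).$$
By \eqref{CP}, for $\tau\le R$,
\begin{align*}
\limsup_{L\to\infty}L^{-2}\tau\,\E N_{\pi_{h'}}(\tau)&\le C\theta(\tau^p/4),\\
\limsup_{L\to\infty}L^{-2}\E|\nu_\eta|(\Omega)&\le2D(\eta/2)/\eta.
\end{align*}
Also $\mathcal E(h')-\mathcal E(\eta)\le D(\eta/2)\le10\kappa K$. So \eqref{SU} follows from Proposition \ref{P1} by letting $L\to\infty$.

{\bf (b)} Fix a large constant $K\ge K(\mathbf t_0)$. Given a type of cost at most $K$, apply \eqref{SU} with $j=\lceil C_1K^2\rceil$. Here $C_1$ is independent of $K$ and so large that the right side exceeds $C_0(K+1)+K$. The terms with $k<K$ contribute at most $C_0(K+1)$. Hence some $k\in[K,j)$ satisfies
$$\theta(h_0)\ge\vv:=\frac1{2C_1K},\qquad h_0:=(2^kr)^p/4.$$
If $K$ is large enough, then $\vv\le\vv_0$, $\vv^{\delta-1}\le K$ and $\vv h_0^{1/p}\ge2r\ge1$. So Proposition \ref{P2} gives a new type of cost at most $K$, with radius at least $2r$. Starting from $\mathbf t_0$, we obtain types $\mathbf t_i=(\eta_i,H_i,r_i,\ell_i)$ such that
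\begin{equation}\label{TY}
K(\mathbf t_i)\le C,\qquad 2r_i\le r_{i+1}\le Cr_i,\qquad r_i^p\vee H_i\le C\eta_i,\qquad i\ge0.
\end{equation}

{\bf (c)} Let $\xi$ be Poisson in $\Omega=[0,L]^2$ and $1\le\tau\le c_0L$, with $c_0$ to be chosen. Let $\tilde\xi$ be a random neutral configuration such that
\begin{equation}\label{CL}
\E|\xi-\tilde\xi|(\Omega)\le2L^{2-p}\tau^{p-1},
\end{equation}
and let $\pi$ be an optimal perfect matching of $\tilde\xi$. We prove that
\begin{equation}\label{ED}
cL^2/\tau\le\E N_\pi(\tau)\le CL^2/\tau.
\end{equation}
By \eqref{CL}, $\E|F_h(\xi)-F_h(\tilde\xi)|\le2L^2\tau^{p-1}$ for all $h\le L^p$. So the upper bound follows from \eqref{CP} and \eqref{UP} with $h=\tau^p/4$ and $h'=L^p$.

For the lower bound, take a type from \eqref{TY} with $\tau\le r\le C\tau$. Then $\kappa$ is comparable to $\tau^{p-1}$. Summing \eqref{GG} over $\pi$ gives
$$\sup_{G\in\G}\xi(G)\le F_{L^p}(\tilde\xi)+10\kappa RN_\pi(\tau)+30\kappa R|\xi-\tilde\xi|(\Omega).$$
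By \eqref{UP} and \eqref{TY}, $\E F_{L^p}(\tilde\xi)\le\E F_\eta(\xi)+C\kappa L^2$, and the term subtracted from $c\sqrt j$ in Proposition \ref{P1} is bounded. Therefore, if $L\ge30R$,
$$10R\,\E N_\pi(\tau)\ge L^2\big\{c\sqrt j-C-C2^j(\tau/L)^p\big\}.$$
We first fix $j$ large and then $c_0$ small, so that $L\ge30R$ and the bracket is at least $1$. Since $R\le C2^j\tau$, this proves \eqref{ED}.

Now take $L=\sqrt n$, and let $\tilde\xi$ consist of the two samples dilated by $L$. Adding or removing points to make the sample sizes Poisson gives $\E|\xi-\tilde\xi|(\Omega)\le2L$. So \eqref{CL} holds, and assertion (1) follows.

{\bf (d)} From now on we work in the unit square. For a signed measure $\zeta$, let $\|\zeta\|$ be the maximum of $\zeta(g)$ over admissible $g$ with $g(0)=0$. Then $\|\zeta\|\le2|\zeta|([0,1]^2)$, and $M_n=\|\xi_n\|$ for $\xi_n=\sum_i(\delta_{X_i}-\delta_{Y_i})$. In this step we approximate $M_n$ by a function of finitely many variables.

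Divide the square into $k^2$ equal cells $Q$, with uniform probability measures $\mu_Q$. For $z\in\R^{k^2}$ put $\mu_z=\sum_Qz_Q\mu_Q$, and let $Z_n=(n^{-1/2}\xi_n(Q))_Q$. Generate the samples by drawing the cell counts, and then taking initial terms of independent uniform sequences, one for each cell and colour. Let $\xi^0$ consist of the first $\lfloor n/k^2\rfloor$ terms of each sequence. It is symmetric and independent of the counts. Hence
$$\Psi_{n,k}(z):=n^{-1/2}\big(\E\|\xi^0+\sqrt n\mu_z\|-\E\|\xi^0\|\big)$$
is convex and even. It vanishes at $0$ and is Lipschitz uniformly in $n$.

The measure $\xi_n-\xi^0-\sqrt n\mu_{Z_n}$ is a sum of $2k^2$ terms $\pm\sum_{i\le l}(\delta_{U_i}-\mu_Q)$. Here $\E l^2\le Cn$ and, given the counts, the $U_i$ are independent with law $\mu_Q$. Admissible functions vanishing at $0$ form a compact class. So the uniform law of large numbers gives, for fixed $k$,
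\begin{equation}\label{GC}
n^{-1/2}\|\xi_n-\xi^0-\sqrt n\mu_{Z_n}\|\to0\quad\text{in }L^2.
\end{equation}
Moving a point of $\xi^0$ inside its cell changes $\|\xi^0+\sqrt n\mu_z\|$ by at most $Ck^{-p}$, for every $z$. The Efron--Stein inequality \cite{BLM} and \eqref{GC} yield, for fixed $k$ and $z$,
\begin{equation}\label{AP}
\limsup_{n\to\infty}\E\bigg[\Big(\frac{\|\xi_n+\sqrt n\mu_z\|-\E\|\xi^0\|}{\sqrt n}-\Psi_{n,k}(Z_n+z)\Big)^2\bigg]\le Ck^{-2p}.
\end{equation}

{\bf (e)} Let $S_n=(M_n-\E M_n)/\sqrt n$. By the bounded differences inequality \cite{BLM}, $\E e^{tS_n}\le e^{Ct^2}$ for all real $t$. This gives tightness and the upper bound in (2). It also shows that convergence in law of $S_n$ implies convergence of moments and exponential moments.

It remains to prove that no subsequence of $S_n$ converges to a law $N(0,\sigma^2)$ with $\sigma\ge0$. The case $\sigma=0$ then gives the lower bound in (2), since each $\Var(M_n)$ is positive. Assertion (3) follows by the convergence of types theorem.

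Suppose that such a subsequence exists. Passing to a further one, we may assume that $\Psi_{n,k}\to\Psi_k$ locally uniformly for each $k$. The vector $Z_n$ converges in law to $\sqrt2k^{-1}W$, where $W$ is standard Gaussian on the hyperplane $V_k=\{z:\sum_Qz_Q=0\}$. Put $\Theta(w)=\Psi_k(\sqrt2k^{-1}w)$ on $V_k$.

By \eqref{GC}, the conditional expectation of $S_n$ given the counts converges in law to $\Theta(W)-\E\Theta(W)$. By Jensen's inequality and Fatou's lemma,
$$\E e^{t(\Theta(W)-\E\Theta(W))}\le e^{\sigma^2t^2/2},\qquad t>0.$$
A convex function lies above its tangent planes, so letting $t\to\infty$ gives $|\nabla\Theta|\le\sigma$. Since $\Theta$ is even, its Hermite expansion has no linear term, whence
$$\Var\,\Theta(W)\le\tfrac12\E|\nabla\Theta(W)|^2\le\tfrac12\sigma^2.$$
Together with \eqref{AP} for $z=0$, this gives $\sigma\le\sigma/\sqrt2+Ck^{-p}$ for all $k$. So $\sigma=0$, and $\Psi_k=0$ on $V_k$ for every $k$.

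Let $Q,Q'$ be two cells of the partition for some $k_0$. For each multiple $k$ of $k_0$, we have $\mu_Q-\mu_{Q'}=\mu_z$ with $z\in V_k$. Applying \eqref{AP} at $z$ and at $0$, and letting $k\to\infty$, we obtain along the subsequence
\begin{equation}\label{ZE}
n^{-1/2}\big(\|\xi_n+\sqrt n(\mu_Q-\mu_{Q'})\|-\|\xi_n\|\big)\to0\quad\text{in probability}.
\end{equation}

On the other hand, let $h=c_0^p/4$. By \eqref{CP} and assertion (1), the nonnegative variable $M_n-F_h(\xi_n)$ has mean at least $c\sqrt n$ for large $n$. Its variance is at most $Cn$ by the Efron--Stein inequality. So it is positive with probability at least $c$. On this event a maximizer $g$ for $\|\xi_n\|$ has oscillation greater than $2h$. If $2(\sqrt2/k_0)^p\le h$, then $\mu_Q(g)-\mu_{Q'}(g)\ge h$ for some pair of cells, and the expression in \eqref{ZE} is at least $h$. As there are finitely many pairs, this contradicts \eqref{ZE}. \qed

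\subsection{An extension to invariant matchings}

Following \cite{HJW}, a perfect matching of a Poisson configuration in $\R^2$ is \emph{$p$-minimal} if each finite set of its edges is an optimal perfect matching of its endpoints. It is \emph{invariant} if its joint law with the configuration is translation invariant. Let $X$ be the length of the edge at a typical red point.

\begin{thm}\label{TE}
Let $p\in(0,1)$. Every invariant $p$-minimal perfect matching with $\E X^p<\infty$ satisfies
$$c/\tau\le\P(X>\tau)\le C/\tau,\qquad\tau\ge1.$$
\end{thm}
\begin{proof}
Let $\xi$ be the configuration in $\Omega=[0,L]^2$. Let $\pi$ consist of the edges with both endpoints in $\Omega$, and let $\tilde\xi$ consist of these endpoints. Then $\pi$ is optimal for $\tilde\xi$. By invariance and dominated convergence,
$$\E|\xi-\tilde\xi|(\Omega)\le CL\,\E(X\wedge L)=o(L^{2-p}),\qquad L^{-2}\E N_\pi(\tau)\to\P(X>\tau).$$
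So \eqref{CL} holds for large $L$, and \eqref{ED} gives the result.
\end{proof}

\section{Lipschitz profiles built from ridges}

In this section we prove Proposition \ref{P1}. We use the following theorem of \cite{AKT}: the shortest matching of two independent uniform samples of size $m$ in the unit square has expected length at least $c\sqrt{m\log m}$. We first put it in lattice form.

\begin{lem}\label{LA}
Let $j\ge1$, and let $Z_x$, $x\in\{1,\dots,2^j\}^2$, be independent copies of a symmetric integrable variable $Z$. Then
$$a(Z):=\E\max_\psi\sum_xZ_x\psi(x)\ge c\,4^j\sqrt j\ \E|Z|,$$
where $\psi$ runs over $1$-Lipschitz functions with $\psi(1,1)=0$.
\end{lem}
\begin{proof}
Let $\epsilon$ be a random sign. The maximum is a seminorm of $(Z_x)$, so convexity gives $\E|Z|\,a(\epsilon)\le a(Z)\le\|Z\|_\infty a(\epsilon)$. It thus suffices to bound $a(\epsilon)$ from below for large $j$.

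The reciprocals of the nonzero eigenvalues of the graph Laplacian of the grid sum to at most $C4^jj$. So the Cauchy--Schwarz inequality in the Dirichlet form gives $a(Z)\le C4^j\sqrt j\,\|Z\|_2$. The mean of $\psi$ contributes only $C4^j\|Z\|_2$ here.

Let $Z^*$ be the difference of two independent Poisson variables of mean $1$. Apply \cite{AKT} to a Poisson configuration in $[0,2^j]^2$. Removing the surplus of one colour and moving the points to the lattice cost $O(4^j)$ in mean. So $a(Z^*)\ge c4^j\sqrt j$ for large $j$. For a large constant $B$, we conclude that
$$Ba(\epsilon)\ge a(Z^*)-a\big(Z^*1_{\{|Z^*|>B\}}\big)\ge c4^j\sqrt j.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We may assume $\E\Gamma<\infty$.

(a) \emph{The profile.} Cut $\Omega$ by the grid of mesh $r$ into cells $Q$, with centres $x_Q$. Generate $\xi$ by drawing Poisson counts and taking initial terms of independent uniform sequences, one for each cell and colour. Generate $\xi'$ from the same sequences with independent counts. Then $\xi'$ is Poisson and independent of the counts of $\xi$, and
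\begin{equation}\label{RE}
\E|\xi-\xi'|(\Omega)\le CL^2/r.
\end{equation}
Choose at least $cL^2/R^2$ disjoint square blocks of side $3R$, each made of cells and at distance at least $9r$ from $\partial\Omega$. Let $S$ be the middle square of side $R$ of a block. Let $\psi_S$ maximize $\sum_{Q\subset S}\xi(Q)\psi_S(x_Q)$ among $1$-Lipschitz functions vanishing at the centre of a corner cell of $S$. Let $\chi_S$ be an $R^{-1}$-Lipschitz function with values in $[0,1]$, equal to $1$ on $S$ and to $0$ outside the block. Put
$$\psi=\frac17\sum_S\chi_S(\psi_S+3R).$$
Then $\psi$ is $1$-Lipschitz, $0\le\psi\le R$, and $\psi$ depends only on the counts of $\xi$.

The variables $\xi(Q)$ are independent and symmetric, with $cr\le\E|\xi(Q)|\le Cr$ in the blocks. Conditioning on the counts and using Lemma \ref{LA}, we obtain
\begin{equation}\label{GA}
\E\xi(\psi)\ge\E\sum_Q\xi(Q)\psi(x_Q)-CL^2\ge L^2(c\sqrt j-C).
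\end{equation}

(b) \emph{Plateaus.} Let $f$ be a maximizer for $F_\eta(\xi')$, extended to an element of $\A_\eta$ on $\R^2$. Write $\pi,\nu$ for the corresponding matching and unmatched part. Let $I$ be the set of centres of the cells in the blocks.

Fix $x\in I$. Consider the square centred at $x$ with side $\lceil8r/\ell\rceil\ell\in[8r,9r]$. Divide its boundary into segments $[x_i,x_{i+1}]$ of length $\ell$. For each $i$, choose a ridge $u_i$ over $f$ from $x_i$ to $x_{i+1}$ with $-\xi'(u_i)\le\Gamma_{x_i,x_{i+1}}(\xi')+\eta r$. By \eqref{XU},
\begin{equation}\label{RS}
\sum_{e\in\pi}\slk_e(f+u_i)\le\Gamma_{x_i,x_{i+1}}(\xi')+\eta r+H|\nu|(B(x_i,r)).
\end{equation}
The paths of these ridges form a closed curve $\gamma$. Its $i$-th piece lies in the convex set $B(x_i,r)\subset B(x,8r)\setminus B(x,3r)$. Hence $\gamma$ winds once around each point of $B(x,3r)$.

Let $w=\eta\wedge\max_iu_i$. Then $f+w$ is admissible, and $\slk_e(f+w)\le\sum_i\slk_e(f+u_i)$ on $\pi$ by \eqref{MM}. If $|y-z|^p\le3\eta$ for a point $z$ on the $i$-th piece, then
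$$u_i(y)\ge u_i(z)+f(z)-f(y)-3\eta\ge\eta,$$
so $w(y)=\eta$. Define $w_x=\eta$ on the bounded components of $\R^2\setminus\gamma$, and $w_x=w$ elsewhere. Thus
$$0\le w_x\le\eta,\qquad w_x=\eta\ \text{on }B(x,3r),\qquad w_x=0\ \text{outside }B(x,8r).$$
Consider two points with $|y-y'|^p\le3\eta$. If the segment $[y,y']$ meets $\gamma$ or lies in a bounded component, then $w_x=\eta$ at both points. Otherwise $w_x=w$ at both points. For more distant pairs, note that $f+w_x$ has oscillation at most $3\eta$. So $f+w_x$ is admissible. Since $|e|^p\le2\eta$ on $\pi$, we also have
\begin{equation}\label{PS}
\slk_e(f+w_x)\le\sum_i\slk_e(f+u_i),\qquad e\in\pi.
\end{equation}

(c) \emph{The function $G$.} For $y\in\Omega$ put
$$U(y):=\eta\vee\max_{x\in I,\ |x-y|\le8r}\big\{w_x(y)+\kappa\psi(x)\big\},\qquad G:=f+U.$$
Recall that $\eta=10\kappa r$. If $\psi(y)>0$, some $x\in I$ is within distance $r$ of $y$. It follows that
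\begin{equation}\label{UB}
\kappa\psi(y)+9\kappa r\le U(y)\le\kappa\psi(y)+18\kappa r,\qquad y\in\Omega.
\end{equation}
This gives $|G|\le30\kappa R$, and \eqref{GG} for pairs at distance greater than $r$.

If $8r<|x-y|\le9r$, then $w_x(y)+\kappa\psi(x)\le U(y)$ by \eqref{UB}. So for $|y-y'|\le r$, the values $G(y)$ and $G(y')$ are maxima over one common family of admissible functions, consisting of $f+\eta$ and functions $f+w_x+\kappa\psi(x)$. Hence $G\in\G$.

The edges of $\pi$ have length at most $r$, so \eqref{MM} also gives $\slk_e(G)\le\sum_{x\in I}\slk_e(f+w_x)$ on $\pi$. Let $\Sigma$ be the sum of the right sides of \eqref{RS} over all $x$ and $i$. Then $\sum_{e\in\pi}\slk_e(G)\le\Sigma$ by \eqref{PS}, and
\begin{equation}\label{SI}
\E\Sigma\le\frac{Cr}\ell\Big\{\frac{L^2}{r^2}(\E\Gamma+\eta r)+H\,\E|\nu|(\Omega)\Big\}.
\end{equation}

(d) \emph{Conclusion.} By \eqref{XU} for $\xi'$ and by \eqref{UB},
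\begin{align*}
\xi(G)&=F_\eta(\xi')+\nu(U)-\sum_{e\in\pi}\slk_e(G)+(\xi-\xi')(G)\\
&\ge F_\eta(\xi')+\kappa(\xi-\xi'+\nu)(\psi)-\Sigma-2\eta|\nu|(\Omega)-3\eta|\xi-\xi'|(\Omega).
\end{align*}
Since $\psi$ is independent of $\xi'$, colour symmetry gives $\E\xi'(\psi)=\E\nu(\psi)=0$. Taking expectations and using \eqref{RE}, \eqref{GA} and \eqref{SI} finishes the proof.
\end{proof}

\section{Construction of cheap ridges}

In this section we prove Proposition \ref{P2}. We work with a Poisson configuration on a torus of large side $L$. Discs of bounded radius are identified with discs in the plane, and admissible functions are passed between the two spaces by restriction and extension.

The next lemma lets us prescribe the shape of an almost optimal function in advance.

\begin{lem}\label{SE}
Let $\C_1,\dots,\C_m$ be nonrandom nonempty closed subsets of $\A_{2h}$, where $\log(8m+8)\le aL^2/\lambda^2$ for some $a,\lambda\ge1$. Suppose that with probability at least $1/2$ their union contains a maximizer for $F_{2h}$. Then for some $i$,
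$$\E\max_{g\in\C_i}\xi(g)\ge\E F_{2h}-CahL^2/\lambda.$$
\end{lem}
\begin{proof}
Apply \eqref{CO} with $z=\log(8m+8)$. With probability at least $3/4$, $F_{2h}$ and the $m$ maxima are all within $CahL^2/\lambda$ of their means. This event meets the event in the assumption.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Put $\alpha=\frac1p-1$, $\beta=p/20$ and $\delta=\beta/4$. Fix an integer $J\ge1+8/\beta$. Throughout, $\vv$ is small in terms of $p$.

(a) \emph{Choice of a height.} Start from $h=h_0$ and make the following moves for as long as one is possible:
\begin{itemize}
\item replace $h$ by $2h$ if $\theta(2h)>2^{\alpha/2}\theta(h)$;
\item replace $h$ by $h/(40J)$ if $\theta(h/(40J))>\vv^{-\beta/4}\theta(h)$.
\end{itemize}
Each move increases $\theta$, and $\vv\le\theta\le C_0$. So there are at most $C\log(1/\vv)$ moves of the first kind and $8/\beta$ of the second. For the final $h$, write $s=h^{1/p}$ and $\theta=\theta(h)\ge\vv$. Then $D(2h)\le2^{-\alpha/2}D(h)$, so that
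\begin{equation}\label{RG}
cs_0\le s\le\vv^{-C}s_0,\qquad \mathcal E(2h)-\mathcal E(h)\ge\frac{3c_1\theta h}s,\qquad \theta\Big(\frac h{40J}\Big)\le\vv^{-\beta/4}\theta
\end{equation}
for a constant $c_1>0$.

Let $t=\vv^{-\beta}s$. Let $T$ be the least multiple of $t$ with $T\ge C_2s^2/(\theta^2t)$, where $C_2$ is a constant chosen in step (c). Note that
\begin{equation}\label{TT}
T/s\le C\vv^{-2},\qquad \theta T/s\le C\vv^{\beta-1}.
\end{equation}
Let $L$ be a sufficiently large multiple of $T$, so that in particular
\begin{equation}\label{EG}
\E F_{2h}\ge\E F_h+2c_1L^2\theta h/s.
\end{equation}
Divide the torus into closed tiles of side $t$. A tile is \emph{rough} for $g$ if $g$ oscillates on it by more than $h/10$. We call $g$ \emph{rough} if more than a fraction $\vv^\beta$ of the tiles are rough for it. One of the two cases in steps (b) and (c) occurs.

(b) \emph{With probability at least $1/2$, some maximizer for $F_{2h}$ is rough.} Put
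$$\eta=c_2\vv^\beta h,\qquad H=2h,\qquad r=(h/20)^{1/p},\qquad \ell=\eta^{1/p},$$
where $c_2$ is a small constant. Let $\Lambda=\vv^{-1/20}$. The numbers $\vv^{-\beta}$, $h/\eta$, $t/s$ and $s/\ell$ are at most $C\Lambda$. Also $\ell\ge1$, because $s\ge c/\vv$.

Record the values of a function to precision $\eta$ on an $\ell$-net. This covers $\A_{2h}$ by at most $\exp(C\Lambda L^2/\ell^2)$ closed sets of diameter at most $3\eta$ in the uniform norm. Apply Lemma \ref{SE} to those which contain a rough function, and use \eqref{SL}. We obtain a nonrandom rough $\varphi\in\A_{2h}$ and a random $g^*\in\A_{2h}$ with
\begin{equation}\label{GS}
|g^*-\varphi|\le3\eta,\qquad \E\sum_{e\in\pi_{2h}}\slk_e(g^*)\le C\Lambda^2L^2h/s.
\end{equation}

Fix a vector $v$ with $|v|=r$, and let $v^\perp$ be its quarter turn. Starting from any point of a tile, we can come within distance $r$ of any other point of it in at most $Ct/r$ steps from $\{\pm v,\pm v^\perp\}$. For a rough tile we can thus make $\varphi$ change by at least $h/20$. If $c_2$ is small, one of the steps changes $\varphi$ by at least $20\eta$. Therefore the set
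$$E_v:=\big\{x:\ |\varphi(x+v')-\varphi(x)|\ge18\eta\ \text{for some }v'\in\{\pm v,\pm v^\perp\}\big\}$$
contains a disc of radius $\ell$ within distance $Ct$ of each rough tile. Its area is at least $c\vv^\beta(\ell/t)^2L^2\ge c\Lambda^{-5}L^2$.

Let $\pi^0$ be the set of edges of $\pi_{2h}$ with an endpoint in $B(0,r)$. Define
$$\Sigma_v:=\min\Big\{\sum_{e\in\pi^0}\slk_e(g):\ g\in\A_{2h},\ g(0)-g(v)\ge12\eta\Big\}.$$
For $x\in E_v$, the function $g^*$ competes in the analogous minimum at $x$, with a nonrandom direction $v'$ and a nonrandom sign. That minimum has the law of $\Sigma_v$, by invariance under translations, quarter turns and exchange of colours. Integrating over $x\in E_v$ and using \eqref{GS}, we get $\E\Sigma_v\le C\Lambda^7hs$.

Let $v$ run over an $\ell$-net of the circle $\partial B(0,r)$ with at most $C\Lambda$ points, and let $g_v$ attain $\Sigma_v$. Put
$$g=10\eta+\min_v\big(g_v-g_v(0)\big).$$
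Then $g\le-\eta$ on the circle and $g\ge9\eta$ within distance $\ell$ of $0$. Let $f\in\A_\eta$ and $|y|=\ell$. By Lemma \ref{GL}, $u=(g-f)^+1_{B(0,r)}$ is a ridge over $f$ from $0$ to $y$, and $g-u$ is admissible. By \eqref{ID} and \eqref{MM},
\begin{align*}
-\xi(u)&=\sum_{e\in\pi^0}\big(\slk_e(g)-\slk_e(g-u)\big)-\nu_{2h}(u)\\
&\le\sum_v\Sigma_v+2h|\nu_{2h}|(B(0,r)).
\end{align*}
The last line does not depend on $f$. By \eqref{UP} and translation invariance, it follows that $\E\Gamma\le C\Lambda^8hs$. Since $D(\eta/2)\le C\eta/\ell$, the cost of $(\eta,H,r,\ell)$ is at most
$$C\Lambda^{10}=C\vv^{-1/2}\le\vv^{\delta-1}.$$
The remaining bounds in the proposition follow from \eqref{RG}.

(c) \emph{With probability at least $1/2$, some maximizer for $F_{2h}$ is not rough.} The sides of the tiles split into $T/t$ square grids of mesh $T$, which are diagonal translates of one another. Each grid has $m_0=2L^2/(Tt)$ sides.

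Let $g\in\A_{2h}$ not be rough. Assign to each tile its left and bottom sides. On one of the grids, at most $\vv^\beta m_0$ sides are assigned to rough tiles. Cut each of these into at most $Ct/s$ equal pieces of length at most $(h/10)^{1/p}$. On every piece, and on every other side of the grid, $g$ is within $h/4$ of a constant in $\frac h4\Z$.

Classify such functions by the grid, the sides which were cut, and the constants. Since $\vv^\beta t/s=1$, there are at most $(T/t)e^{Cm_0}$ classes. Apply Lemma \ref{SE} with $\lambda=\sqrt{Tt}\ge\sqrt{C_2}\,s/\theta$. If $C_2$ is large, then by \eqref{EG} one class $\C$ satisfies
$$\E\max_{g\in\C}\xi(g)\ge\E F_h+c_1L^2\theta h/s.$$
By colour symmetry the same holds for $-\C$. The average of a function in $\C$ and a function in $-\C$ belongs to
$$\C_0:=\{g\in\A_{2h}:\ |g|\le h/4\ \text{on the grid of }\C\}.$$
Consequently,
\begin{equation}\label{C0}
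\E\max_{g\in\C_0}\xi(g)\ge\E F_h+c_1L^2\theta h/s.
\end{equation}

Put $\eta=h/(20J)$ and $H=2h$. Call a cell of this grid \emph{high} if some maximizer over $\C_0$ exceeds $h-2\eta$ in absolute value at a point of the cell. All cells are high with the same probability $q$. We claim that $q\ge c\vv^2$.

Let $g$ be a maximizer over $\C_0$, and let $f$ be one for $F_\eta$. The functions
$$u^+=(g-f-h+\eta)^+,\qquad u^-=(f-g-h+\eta)^+$$
are at most $2h$ and vanish outside the high cells. Both $f+u^+$ and $f-u^-$ are admissible. Also $g-u^++u^-\in\A_h$, since it is the median of $g$ and $f\pm(h-\eta)$. So \eqref{XU} gives
$$\xi(g)\le F_h+\nu_\eta(u^+-u^-)\le F_h+2h\sum_{Q\ \text{high}}|\nu_\eta|(Q).$$
By Lemma \ref{L1} and the Cauchy--Schwarz inequality, the last term has mean at most $C\sqrt q\,L^2h/s$. Comparison with \eqref{C0} proves the claim.

(d) \emph{A ridge in a high cell.} We continue with case (c). Fix a cell $Q$. By colour symmetry, with probability at least $c\vv^2$ some maximizer $g$ over $\C_0$ exceeds $h-2\eta$ in $Q$. On this event there is a point $x$ of the lattice $\eta^{1/p}\Z^2$, within distance $\eta^{1/p}$ of $Q$, such that $g(x)>h-3\eta$.

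For $1\le i\le J$ let $\lambda_i=h-9i\eta$. Let $A_i$ be the component of $\{g>\lambda_i\}$ containing $x$, and let $\rho_i=\sup_{z\in A_i}|z-x|$. Since $\lambda_J>h/4$, these components avoid the grid, so
$$6\eta^{1/p}\le\rho_1\le\dots\le\rho_J\le2T.$$
By \eqref{TT} and the choice of $J$, some $i<J$ satisfies $\rho_{i+1}/\rho_i\le C\vv^{-\beta/4}$.

Choose a point of $A_i$ at distance at least $2\rho_i/3$ from $x$, and let $y$ be a nearest lattice point. Then $\ell:=|x-y|\ge\rho_i/2$, and $x$ is joined to $y$ by a path on which $g\ge\lambda_i-\eta$. This path lies in $A_{i+1}$. Let $r$ be the least multiple of $\eta^{1/p}$ exceeding $\rho_{i+1}$. Then
\begin{equation}\label{RL}
cs\le r\le4T,\qquad r/\ell\le C\vv^{-\beta/4}.
\end{equation}
For any $f\in\A_\eta$, put
$$u=(g-\lambda_{i+1}-\eta-f)^+1_{A_{i+1}}.$$
We have $u\ge6\eta$ on the path. By Lemma \ref{GL}, $u$ is a ridge over $f$ from $x$ to $y$, and $g-u\in\C_0$. Since $g$ is a maximizer, $\xi(u)\ge0$. As $f$ was arbitrary, $\Gamma_{x,y}(\xi)=0$ for the type $(\eta,H,r,\ell)$.

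There are at most $C(T/s)^5\le C\vv^{-10}$ possible triples $(x,y,r)$. So one nonrandom triple satisfies \eqref{RL} and $\P(\Gamma_{x,y}=0)\ge c\vv^{12}$. The variable $\Gamma_{x,y}$ depends only on the configuration in $B(x,r)$, and adding a point changes it by at most $H$. Since $r\ge1$, \eqref{CO} yields
$$\E\Gamma\le Chr\log(1/\vv).$$
Moreover, by \eqref{RG} and \eqref{TT},
$$\frac{Hr}{\eta^2}D(\eta/2)\le C\,\frac Ts\,\theta(\eta/2)\le C\vv^{\frac{3\beta}4-1}.$$
With \eqref{RL}, the cost of $(\eta,H,r,\ell)$ is thus at most $C\vv^{\beta/2-1}\le\vv^{\delta-1}$. The remaining bounds follow from \eqref{RG}, \eqref{TT} and \eqref{RL}.
\end{proof}

\end{document}
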